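\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\Mad}{\mathrm{Mad}}
\newcommand{\chs}{\mathrm{ch}_s}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Star coloring of graphs with maximum average degree less than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{star coloring} of a graph is a proper coloring with no bicolored path on four vertices. We bound the star chromatic number $\chi_s(G)$ over the whole range $\Mad(G)<4$ in which the maximum average degree controls it. We prove that:
\begin{enumerate}
\item If $\Mad(G)<\frac{14}{5}$, then $\chi_s(G)\le 6$.
\item If $\Mad(G)<3$, then $\chi_s(G)\le 7$.
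\item If $k\ge 8$ and $\Mad(G)<4-\frac{8}{k+2}$, then $\chi_s(G)\le k$.
\item The largest star chromatic number of a graph with $\Mad(G)<4-\varepsilon$ is $\frac4\varepsilon+O(1)$.
\end{enumerate}
All of these hold for list colorings. In particular, planar graphs of girth at least $7$, $6$ and $5$ are star colorable from lists of size $6$, $7$ and $10$, respectively.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A proper vertex coloring of $G$ is a \emph{star coloring} if no path on four vertices receives only two colors. The \emph{star chromatic number} $\chi_s(G)$ is the least number of colors in such a coloring. We write $\chs(G)$ for the least $k$ such that $G$ has a star coloring from every assignment of lists of size $k$; thus $\chi_s(G)\le\chs(G)$. The \emph{maximum average degree} of $G$ is
$$\Mad(G)=\max\left\{\frac{2|E(H)|}{|V(H)|} : \emptyset\ne H\subseteq G\right\}.$$

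Bu, Cranston, Montassier, Raspaud and Wang \cite{Bu} proved that $\chi_s(G)\le4$ when $\Mad(G)<\frac{26}{11}$. For graphs of girth at least $6$, they proved that $\chi_s(G)\le 5$ when $\Mad(G)<\frac{18}7$ and that $\chi_s(G)\le6$ when $\Mad(G)<\frac83$. They also asked for the values of
$$f(k)=\inf\{\Mad(H) : \chi_s(H)>k\}.$$
The strongest later results that we know of are the following.

\begin{theorem}\label{known} Let $G$ be a graph.
\begin{enumerate}
\item[$(i)$] {\rm(Brandt \emph{et al.} \cite{Brandt})} If $\Mad(G)<\frac52$, then $\chi_s(G)\le4$.
\item[$(ii)$] {\rm(Choi and Park \cite{CP})} If $\Mad(G)\le\frac83$, then $\chi_s(G)\le5$.
\item[$(iii)$] {\rm(K\"undgen and Timmons \cite{KT})} If $\Mad(G)<\frac83$, then $\chs(G)\le 6$, and if $\Mad(G)<\frac{14}5$, then $\chs(G)\le7$.
\item[$(iv)$] {\rm(Chen, Raspaud and Wang \cite{CRW})} If $\Mad(G)<3$, then $\chs(G)\le8$.
\end{enumerate}
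\end{theorem}

We go beyond these bounds for every number of colors from six on.

\begin{theorem}\label{main} Let $G$ be a graph and let $k$ be an integer.
\begin{enumerate}
\item[$(i)$] If $\Mad(G)<\frac{14}5$, then $\chs(G)\le6$.
\item[$(ii)$] If $\Mad(G)<3$, then $\chs(G)\le7$.
\item[$(iii)$] If $k\ge8$ and $\Mad(G)<\frac{4k}{k+2}$, then $\chs(G)\le k$.
\item[$(iv)$] If $k>900$ and $\Mad(G)<4-\frac4{k-900}$, then $\chs(G)\le k$.
\end{enumerate}
\end{theorem}

Part $(iv)$ is best possible apart from the constant $900$, which we have not optimized.

\begin{theorem}\label{sharp}
For each $k\ge1$ there is a graph $G$ with $\Mad(G)<4-\frac4{k+1}$ and $\chi_s(G)>k$. Consequently,
$$f(k)=4-\frac4k+O\left(\frac1{k^2}\right).$$
\end{theorem}

By Euler's formula, a planar graph of girth at least $g$ has $\Mad(G)<\frac{2g}{g-2}$. This gives the next corollary, in which $g(G)$ is the girth of $G$.

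\begin{corollary} Let $G$ be a planar graph.
\begin{enumerate}
\item[$(i)$] If $g(G)\ge7$, then $\chs(G)\le6$.
\item[$(ii)$] If $g(G)\ge6$, then $\chs(G)\le7$.
\item[$(iii)$] If $g(G)\ge5$, then $\chs(G)\le10$.
\end{enumerate}
\end{corollary}

The previous bounds on $\chi_s(G)$ for these three classes were $7$ and $8$ \cite{KT}, and $16$ \cite{Alb}. Timmons \cite{Tim} found a planar graph of girth $7$ that needs five colors, so $(i)$ is within one of the truth.

Our proofs use the description of star colorings by orientations, due to Ne\v set\v ril and Ossona de Mendez \cite{NO} and Albertson \emph{et al.} \cite{Alb}. For parts $(i)$--$(iii)$ of Theorem~\ref{main} we order the vertices by means of a balanced fractional orientation and color almost greedily. The plain greedy step is the usual bound by the weak $2$-coloring number \cite{KY}. A related use of fractional orientations, for another problem, appears in Nadara and Smulewicz \cite{NS}. For part $(iv)$ we adapt the extension argument of Hendrey and Wood \cite{HW} for defective colorings, which rests on a recoloring argument of Lov\'asz \cite{Lov}. The link between star colorings of subdivisions and improper colorings was studied by Wood \cite{Wood}.

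Section~\ref{secOrder} constructs the ordering. Theorem~\ref{main}~$(i)$ is proved in Section~\ref{sec6}, parts $(ii)$ and $(iii)$ in Section~\ref{sec7}, and part $(iv)$ in Section~\ref{secLarge}. Section~\ref{secConc} contains the proof of Theorem~\ref{sharp} and some open problems.

\paragraph{Some notation:}
For $X\subseteq V(G)$, we write $e(X)$ for the number of edges of $G[X]$. In an orientation, $u\to v$ denotes an arc and $N^+(u)$ is the set of out-neighbors of $u$. Two distinct vertices $u$ and $v$ are \emph{rivals} if they are adjacent, or if they have a common neighbor $m$ with $m\to u$ or $m\to v$. In the second case they are rivals \emph{through} $m$. An \emph{in-coloring} of an orientation is a coloring in which rivals get distinct colors.

\begin{observation}[\cite{Alb,NO}]\label{incol}
An in-coloring of an orientation of $G$ is a star coloring of $G$.
\end{observation}
Indeed, if $v_1v_2v_3v_4$ is a path with, say, $v_2\to v_3$, then $v_1,v_2,v_3$ are pairwise rivals.

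\section{An ordering of the vertices}\label{secOrder}

Let $\lambda(s)=\max\{-\frac12,\min\{\frac12,s\}\}$.

\begin{lemma}\label{order}
If $\Mad(G)<2a$, then there is a function $\varphi:V(G)\to\mathbb R$ such that the numbers
$$w(u,v)=\tfrac12+\lambda(\varphi(v)-\varphi(u))\qquad(uv\in E(G))$$
satisfy $\sum_{v\in N(u)}w(u,v)<a$ for every vertex $u$.
\end{lemma}

\begin{proof}
Fix $b$ with $\Mad(G)/2<b<a$. Let $\Lambda(s)=\int_0^s\lambda$. This function is even and continuously differentiable, and $\Lambda(s)\ge\frac{|s|}2-\frac18$. For $\varphi:V(G)\to[0,\infty)$, put
$$F(\varphi)=\sum_{uv\in E(G)}\Lambda(\varphi(u)-\varphi(v))+\sum_{u}\Big(b-\frac{d(u)}2\Big)\varphi(u).$$
With $X_s=\{u:\varphi(u)>s\}$, we have
\begin{align*}
F(\varphi)+\frac{|E(G)|}8&\ge b\sum_u\varphi(u)-\sum_{uv\in E(G)}\min\{\varphi(u),\varphi(v)\}\\
&=\int_0^\infty\big(b|X_s|-e(X_s)\big)\,ds\ \ge\ \Big(b-\frac{\Mad(G)}2\Big)\sum_u\varphi(u).
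\end{align*}
So $F$ attains a minimum. At a minimum, the partial derivative with respect to $\varphi(u)$ is nonnegative, and this derivative equals $b-\sum_{v\in N(u)}w(u,v)$.
\end{proof}

In Sections \ref{secOrder}--\ref{sec7} we have $a<2$, and we set $\theta=1-\frac a2$. We call $w(u,v)$ the \emph{weight that $u$ puts on $v$}. Order the vertices by nonincreasing $\varphi$, breaking ties arbitrarily, and write $u\prec v$ if $u$ comes before $v$. The earlier neighbors of a vertex are its \emph{parents} and the later ones are its \emph{children}. The \emph{type} of a vertex is its number of parents. We use the following facts throughout.
\begin{enumerate}
\item[(W1)] Weights are nonnegative, $w(u,v)+w(v,u)=1$, and each vertex puts total weight less than $a$ on its neighbors.
\item[(W2)] A vertex puts weight at least $\frac12$ on each parent. Hence types are at most $3$, and at most $2$ if $a\le\frac32$. A vertex of type $p$ puts total weight less than $a-\frac p2$ on its children.
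\item[(W3)] If $y\prec z$ are neighbors of $x$, then $0\le w(x,y)-w(x,z)\le\varphi(y)-\varphi(z)$.
\item[(W4)] If $0<w(u,v)<1$, then $w(u,v)=\frac12+\varphi(v)-\varphi(u)$.
\end{enumerate}

Let $t(v)$ be the number of pairs $(x,z)$ such that $x$ is a child of $v$, $z$ is a parent of $x$, and $z\prec v$.

\begin{lemma}\label{threads}
Each vertex $v$ puts total weight at least $\theta\,t(v)$ on its children.
\end{lemma}

\begin{proof}
Let $x$ be a child of $v$ with $j\ge1$ parents earlier than $v$. By (W3), $(j+1)w(x,v)<a$. If $j=1$, this gives $w(v,x)>\theta$. If $j=2$, then $a>\frac32$ and $w(v,x)>1-\frac a3>2\theta$.
\end{proof}

We will direct each edge from child to parent, except for certain \emph{reversed} edges. Such an orientation is \emph{admissible} if every reversed edge goes from a vertex to its first child, and no vertex is the head of one reversed edge and the tail of another. For a parent $m$ of $v$, let
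$$c(m,v)=1+|N^+(m)\setminus\{v\}|.$$

\begin{lemma}\label{count}
In an admissible orientation, each rival $z\prec v$ of $v$ is a parent of $v$, or an out-neighbor of a parent of $v$, or the second entry of a pair counted by $t(v)$. Hence $v$ has at most $t(v)+\sum_m c(m,v)$ earlier rivals, where $m$ ranges over the parents of $v$.
\end{lemma}

\begin{proof}
Suppose that $z$ and $v$ are rivals through $m$. If $m$ is a child of $v$, then $(m,z)$ is counted by $t(v)$. Suppose that $m$ is a parent of $v$ and that $z\to m$. Then $m\to v$, so this edge is reversed and $v$ is the first child of $m$. Thus $z$ is a parent of $m$, and $zm$ is also reversed, which contradicts admissibility.
\end{proof}

\section{Graphs with $\Mad(G)<\frac{14}{5}$}\label{sec6}

In this section $a=1.4$ and $\theta=0.3$. All types are at most $2$, and by (W2) a vertex puts weight more than $0.6$ on each parent of type $2$.

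Call a vertex $v$ \emph{bad} if it has two parents $u\prec u'$, both of type $2$. We then call $T=\{u,u',v\}$ a \emph{triple}. A triple is \emph{hard} if $u$ has a child $x\ne v$ of type $2$, and \emph{easy} otherwise. In a hard triple, we call $x$ the \emph{extra} vertex and denote its other parent by $y$.

\begin{lemma}\label{triples}
Let $T=\{u,u',v\}$ be a triple.
\begin{enumerate}
\item[$(a)$] The first child of both $u$ and $u'$ is $v$. Each vertex of $T$ puts total weight less than $0.2$ on its children outside $T$. Distinct triples are disjoint.
\item[$(b)$] The parents of $u'$ have type at most $1$, and the children of $u'$ other than $v$ have type $1$.
\item[$(c)$] Suppose $T$ is hard. Then $x$ is unique, lies in no triple, is extra for no other triple, and has $t(x)=0$. The vertex $y$ and the parents of $u$ have type at most $1$, and $u'\prec y$. Every child of a vertex of $T$ that is not in $T\cup\{x\}$ has type $1$ and comes after $x$.
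\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We have $w(v,u)\ge w(v,u')>0.6$, so $w(v,u)<0.8$ and $w(v,u')<0.7$. That is, $w(u,v)>0.2$ and $w(u',v)>0.3$. Each of $u,u'$ puts less than $0.4$ on its children in total, so $v$ is its first child by (W3). In particular, $u$ and $u'$ are not adjacent.

The vertices of $T$ put total weight less than $4.2$ on their neighbors. The edges $uv$ and $u'v$ account for $2$, and the four edges from $u,u'$ to their parents account for at least $2$. Therefore:
\begin{enumerate}
\item[$(*)$] The weights that $T$ puts on children outside $T$, and the amounts by which the four weights from $u,u'$ to their parents exceed $0.5$, add up to less than $0.2$.
\end{enumerate}
Every parent of a bad vertex puts more than $0.2$ on it. So no vertex of $T$ is a parent of a bad vertex other than $v$, and distinct triples are disjoint.

$(b)$ Since $w(u',v)>0.3$, the vertex $u'$ puts less than $0.6$ on each parent and less than $0.1$ on each other child. Such a child puts more than $0.9$ on $u'$, so it has no second parent.

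$(c)$ As $x$ has type $2$, we have $w(x,u)<0.9$, that is, $w(u,x)>0.1$. By $(*)$, the vertex $u$ puts less than $0.6$ on each parent, so its parents have type at most $1$. Also by $(*)$, if $m\in T$ has a child $z\notin T\cup\{x\}$, then $w(m,z)<0.1$. Hence $z$ has type $1$, and
$$\varphi(z)<\varphi(m)-0.4\le\varphi(u)-0.4<\varphi(x).$$
In particular, $x$ is unique. Next, $w(x,u)>0.8$ by $(a)$. So $w(x,y)<0.6$, and $x$ puts less than $0.1$ on its children. It follows that $y$ has type at most $1$, that $t(x)=0$, and that $x$ lies in no triple and is extra for no other triple. Finally, by (W3) and (W4),
$$\varphi(u)-\varphi(y)\ge w(x,u)-w(x,y)>0.2>w(v,u)-w(v,u')=\varphi(u)-\varphi(u'),$$
so $u'\prec y$.
\end{proof}

In every triple we reverse the edges $uv$ and $u'v$. By Lemma~\ref{triples}~$(a)$, the resulting orientation is admissible. Bad vertices have no out-neighbors.

\begin{lemma}\label{five}
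If $z$ is neither bad nor extra, then $t(z)+\sum_m c(m,z)\le5$, where $m$ ranges over the parents of $z$.
\end{lemma}

\begin{proof}
A parent $m$ with $c(m,z)=3$ has type $2$, so $w(z,m)>0.6$. A parent with $c(m,z)=4$ is the vertex $u$ or $u'$ of a triple. In that case $w(z,m)>0.8$, and $z$ has type $1$ because it is not extra. We now apply (W1) and Lemma~\ref{threads}.
\begin{enumerate}
\item[]\emph{Case $z$ has type $0$.} Then $t(z)\le4$.
\item[]\emph{Case $z$ has type $1$.} If $c(m,z)\le3$, then $t(z)\le2$. If $c(m,z)=4$, then $t(z)\le1$.
\item[]\emph{Case $z$ has type $2$.} Since $z$ is not bad, some parent contributes at most $2$. If both do, we use $t(z)\le1$. Otherwise the other parent contributes $3$. Then the parents receive more than $1.1$, so $t(z)=0$.
\end{enumerate}
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} $(i)$}\\
Let lists of size $6$ be given. We construct an in-coloring by going through the vertices in order. Each vertex is colored in its own turn, with two exceptions.
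\begin{itemize}
\item In an easy triple, $u'$ is colored immediately after $v$.
\item In a hard triple, $u,u',v,x$ are colored together, in the turn of $x$.
\end{itemize}
No vertex is colored before its turn. By Lemma~\ref{triples}, a delayed vertex is colored before each of its children of type $1$. So every vertex of type at most $1$ is colored in its own turn, and after its parent.

By Lemmas \ref{count} and \ref{five}, a vertex that is neither bad, extra nor delayed has at most five colored rivals in its turn.

Consider an easy triple. We have $t(v)=0$ and $c(u,v)=c(u',v)=3$, and $u'$ is still uncolored, so $v$ has at most five colored rivals. Now consider $u'$. It has no rivals through $v$. Its other children have type $1$ and come after $v$, and so their other neighbors also come after $v$. Thus the colored rivals of $u'$ are among $v$, its two parents, and their parents. By Lemma~\ref{triples}~$(b)$, these are at most five vertices.

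Consider a hard triple. By Lemma~\ref{triples}~$(b)$ and $(c)$, the rivals of $u,u',v,x$ that do not come after $x$ are contained in the following table.
\begin{center}
\begin{tabular}{c|l|l}
 & outside $T\cup\{x,y\}$ & inside $T\cup\{x,y\}$\\ \hline
$u$ & its parents and their parents (at most $4$) & $v,x,y$\\
$u'$ & its parents and their parents (at most $4$) & $v$\\
$v$ & the parents of $u$ and $u'$ (at most $4$) & $u,u',x$\\
$x$ & the parents of $u$ and $y$ (at most $3$) & $u,v,y$
\end{tabular}
\end{center}
Since $u'\prec y$, all vertices in the middle column are colored before $y$. So in the turn of $y$ we can fix sublists $L_u,L_{u'},L_v,L_x$, of sizes $2,2,2,3$, that avoid the colors in the corresponding rows of that column.

We forbid one color $\gamma$ at $y$. The vertex $y$ has type at most $1$, so Lemma~\ref{five} applies to it. The pair $(x,u)$ is counted by $t(y)$, while $u$ is still uncolored, so $\gamma$ can take the place of $u$ in the count. This remains true if $y$ serves several hard triples, since they give distinct pairs. Thus $y$ can still be colored. We choose $\gamma$, and later color $u,v,x$, as follows.
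\begin{itemize}
\item If $L_u=L_v$, take $\gamma\in L_x\setminus L_u$. Color $x$ with $\gamma$, color $u$ from $L_u$ differently from $y$, and give $v$ the other color of $L_u$.
\item If $L_u\ne L_v$, take $\gamma\in L_u\setminus L_v$. Color $u$ with $\gamma$, color $x$ from $L_x$ differently from $u$ and $y$, and color $v$ from $L_v$ differently from $x$.
\end{itemize}
In both cases we finish by coloring $u'$ from $L_{u'}$ differently from $v$. The result is an in-coloring, and Observation~\ref{incol} completes the proof.\hfill$\Box$

\section{Graphs with $\Mad(G)<3$ or $\Mad(G)<\frac{4k}{k+2}$}\label{sec7}

We treat all $k\ge7$ together. Let $a=\frac32$ if $k=7$, and let $a=\frac{2k}{k+2}$ if $k\ge8$. For $k\ge8$ we have $\theta=\frac2{k+2}\le\frac15$ and $a=k\theta$. We use a threshold $\eta$, and for $k\le 9$ we also use $\sigma=a-1-\eta$ and $\tau=\frac12(\frac32+\eta-a)$. Their values are as follows.
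\begin{center}
\begin{tabular}{c|ccccc}
$k$ & $a$ & $\theta$ & $\eta$ & $\sigma$ & $\tau$\\ \hline
$7$ & $3/2$ & $1/4$ & $3/8$ & $1/8$ & $3/16$\\
$8$ & $8/5$ & $1/5$ & $2/5$ & $1/5$ & $3/20$\\
$9$ & $18/11$ & $2/11$ & $4/11$ & $3/11$ & $5/44$\\
$\ge10$ & $2k/(k+2)$ & $2/(k+2)$ & $1/2$ & &
\end{tabular}
\end{center}
Note that $\eta=2\theta=2-a$ and $1-\sigma=4\theta$ for $k\in\{8,9\}$.

A vertex $u$ is \emph{heavy} if it has type $2$ and puts weight more than $\eta$ on some child. There are no heavy vertices when $k\ge10$. A heavy vertex puts total weight less than $\sigma$ on its remaining children, and $\sigma<\eta$. So the child in question is unique and is the first child of $u$. We denote it by $u^*$.

Going through the vertices in order, we declare a heavy vertex $u$ \emph{active} unless $u=m^*$ for some active vertex $m$. We reverse the edge $uu^*$ for every active $u$. This orientation is admissible. An active vertex has out-degree $3$, and a heavy vertex that is not active has out-degree at most $1$.

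Call a vertex $v$ \emph{special} if it has type $3$ and $v=u^*$ for exactly one active vertex $u$. An active vertex $u$ is \emph{postponed} if $u^*$ is not special. We color greedily in the order $\prec$, except that each postponed vertex $u$ is colored just after $u^*$. Postponed vertices with the same $u^*$ are taken in any order.

For a parent $m$ of $v$, let $c'(m,v)=c(m,v)-1$ if $m$ is postponed and $m^*=v$, and let $c'(m,v)=c(m,v)$ otherwise.

\begin{lemma}\label{price}
Let $m$ be a parent of a vertex $v$ that is not special.
\begin{enumerate}
\item[$(a)$] If $c'(m,v)\ge3$, then $w(v,m)\ge1-\eta$.
\item[$(b)$] If $k\ge8$, then $w(v,m)\ge\theta\,c'(m,v)$. If $k=7$, then $w(v,m)\ge\frac14c'(m,v)-\frac18$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ has type at most $1$, or if $m$ is heavy and $m^*=v$, then $c'(m,v)\le2$. In this case we use $w(v,m)\ge\frac12\ge2\theta$. Three cases remain.
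\begin{enumerate}
\item[]\emph{Case $m$ has type $2$ and is not active.} Then $c'(m,v)\le3$ and $w(v,m)\ge1-\eta$. This is $\frac58$ for $k=7$, and at least $3\theta$ for $k\ge8$.
\item[]\emph{Case $m$ is active and $m^*\ne v$.} Then $c'(m,v)=4$ and $w(v,m)>1-\sigma>1-\eta$. Here $1-\sigma$ is $\frac78$ for $k=7$, and $4\theta$ for $k\in\{8,9\}$.
\item[]\emph{Case $m$ has type $3$.} Then $k\ge8$ and $c'(m,v)\le4$. By (W2), $w(v,m)>\frac52-a=\frac12+2\theta$, which is at least $4\theta$ and at least $1-\eta$.
\end{enumerate}
\end{proof}

\begin{lemma}\label{notpost}
A vertex $v$ that is not postponed has at most $k-1$ rivals colored before it.
\end{lemma}

\begin{proof}
Every vertex colored before $v$ precedes $v$ in the order $\prec$, and no postponed vertex $m$ with $m^*=v$ is among them. By Lemma~\ref{count}, the number of rivals in question is at most $r=t(v)+\sum_mc'(m,v)$.

Suppose that $v$ is not special. We add up the weights at $v$, using Lemmas \ref{threads} and \ref{price}. For $k\ge8$ we get $r\theta<a=k\theta$. For $k=7$ there are at most two parents, and we get $\frac r4-\frac14<\frac32$. In both cases $r<k$.

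Suppose that $v$ is special, so that $k\in\{8,9\}$. Since $v$ has three parents, it puts less than $a-\frac32<\theta$ on its children, and so $t(v)=0$. It also puts less than $a-1=1-\eta$ on each parent $m$. Hence $w(m,v)>\eta>a-\frac32$. So $m$ has type at most $1$, or $m$ is heavy with $m^*=v$. Exactly one parent is therefore active, and $r\le3+2+2=7$.
\end{proof}

\begin{lemma}\label{post}
A postponed vertex $u$ has at most $k-1$ rivals colored before it.
\end{lemma}

\begin{proof}
Here $k\le9$. Let $v=u^*$. Every vertex $z$ colored before $u$ satisfies $z\preceq v$. We sort the rivals of $u$ according to the neighbor of $u$ that gives rise to them.

\emph{The child $v$.} The vertex $v$ is not active. Either it has type at most $2$ and is the head of a reversed edge, or it has type $3$ and is the head of at least two. So $v$ has at most one out-neighbor. Since $u\to v$, the vertex $v$ and the rivals through $v$ number at most $2$.

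\emph{The parents $m_1,m_2$.} Since $u\to m_i$, the vertex $m_i$ and the rivals through $m_i$ number at most $c_i=c(m_i,u)=c'(m_i,u)$.

\emph{The other children.} Let $x\ne v$ be a child of $u$. Then $x$ comes after $v$. Since $w(x,u)>1-\sigma\ge a-1$, it has at most one parent other than $u$. So at most one rival $z\preceq v$ arises through $x$. If there is one, then (W3) and (W4) give
$$w(x,z)\ge w(x,u)-(\varphi(u)-\varphi(v))=w(x,u)-\tfrac12+w(u,v).$$
As $w(x,u)+w(x,z)<a$ and $w(u,v)>\eta$, we obtain $w(u,x)>\tau$. Let $s$ be the number of children $x$ for which this happens. Then $s\tau<\sigma$, so $s\le0,1,2$ for $k=7,8,9$, respectively.

It remains to show that $c_1+c_2+s\le k-3$. We have
\begin{equation}\label{budget}
w(u,m_1)+w(u,m_2)+s\tau<a-\eta.
\end{equation}
If $k=7$, then $w(u,m_i)<\frac58=1-\eta$ for both $i$. By Lemma~\ref{price}~$(a)$, $c_1+c_2+s\le4$.

If $k\in\{8,9\}$, then $a-\eta=2(1-\eta)$. So we may assume that $w(u,m_1)<1-\eta$, and then $c_1\le2$. The table and the bound on $s$ give $s(\theta-\tau)\le\frac12-2\theta$. By Lemma~\ref{price}~$(b)$ and (\ref{budget}),
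$$(c_1+c_2+s)\theta\le\tfrac12+c_2\theta+s\tau<a-\eta=(k-2)\theta.$$
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} $(ii)$ and $(iii)$}\\
By Lemmas \ref{notpost} and \ref{post}, the greedy procedure finds an in-coloring from any lists of size $k$. By Observation~\ref{incol}, this is a star coloring.\hfill$\Box$

\section{Graphs with $\Mad(G)<4-\frac{4}{k-900}$}\label{secLarge}

So far the orientation was chosen before the coloring. We gain a factor of two by allowing the two out-neighbors of a vertex to receive the same color occasionally, and reversing both arcs when they do. We use the theorem of Hakimi \cite{Hak} that a graph with $\Mad(G)\le4$ has an orientation in which all out-degrees are at most $2$.

\begin{lemma}\label{large}
Let $k>900$, let $\Mad(G)<4-\frac4{k-900}$, and let each vertex $v$ have a list $L(v)$ of $k$ colors. Then some orientation of $G$ with all out-degrees at most $\frac k{40}+3$ has an in-coloring from these lists.
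\end{lemma}

\begin{proof}
We use induction on $n=|V(G)|$, the case $n=0$ being trivial. We find a proper subset $A$ of $V(G)$, color $G[A]$ by induction, and extend the coloring.

\medskip\noindent\textbf{Step 1: an auxiliary multigraph.}
Fix an orientation $D_0$ of $G$ with out-degrees at most $2$, and let $r(v)$ be the number of rivals of $v$ in $D_0$. Each pair of rivals comes from an arc, a directed path of length two, or a common in-neighbor. So there are at most $2n+4n+n$ such pairs, and $\sum_v(d(v)+r(v))\le18n$. Let
$$P=\{v: d(v)+r(v)>k/2\},\qquad Q=V(G)\setminus P.$$
Then $|P|\le36n/k$.

Define a weighted multigraph $M$ on $P$, with all arcs referring to $D_0$.
\begin{itemize}
\item Join $u,v\in P$ by a \emph{hard} edge, of weight $1$, if they are the ends of an arc or of a directed path of length two, or if they have a common in-neighbor in $P$.
\item For each $x\in Q$ with two out-neighbors $u,v$, both in $P$, join $u$ and $v$ by a \emph{soft} edge, of weight $40/k$.
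\end{itemize}
There are at most $7|P|$ hard edges and at most $n$ soft edges. For $v\in P$, let $\mu(v)$ be the total weight of the edges of $M$ at $v$, and let $p(v)$ be the number of in-neighbors of $v$ in $P$. Put $h(v)=\mu(v)+4p(v)$, and note that $h(v)\ge5p(v)$. For $v\in Q$, put $h(v)=0$. Then
$$\sum_vh(v)\le14|P|+\frac{80n}k+8|P|\le\frac{872n}{k}.$$

\medskip\noindent\textbf{Step 2: the set $A$.}
Let $\omega(v)=2-\frac2k(1+h(v))$, and let $\omega(X)=\sum_{v\in X}\omega(v)$. We have
$$\omega(V(G))\ge\Big(2-\frac{2(k+900)}{k^2}\Big)n\ge\Big(2-\frac2{k-900}\Big)n>|E(G)|.$$
Let $A$ be a maximal set of vertices with $e(A)\ge\omega(A)$; the empty set satisfies this inequality. Then $B=V(G)\setminus A$ is nonempty. By maximality,
\begin{equation}\label{max}
e(A\cup Y)-e(A)<\omega(Y)\qquad\text{for every nonempty }Y\subseteq B.
\end{equation}
For $v\in B$, let $\delta(v)$ be the number of neighbors of $v$ in $A$. Taking $Y=\{v\}$ shows that $\delta(v)\le1$. Let $s(v)$ be the number of neighbors $x\in B$ of $v$ with $\delta(x)=1$. Taking for $Y$ the set consisting of $v$ and these neighbors, we get from (\ref{max}) that
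$$2s(v)+\delta(v)<2-\tfrac2k(1+h(v))+s(v)\big(2-\tfrac2k\big).$$
Therefore
\begin{equation}\label{key}
h(v)+s(v)+\tfrac k2\,\delta(v)<k\qquad\text{for all }v\in B.
\end{equation}
In particular, $p(v)<k/5$ for all $v\in P\cap B$.

\medskip\noindent\textbf{Step 3: reduction to $G[B]$.}
Orient and color $G[A]$ by induction, and direct all edges between $B$ and $A$ toward $A$. For $v\in B$, form $L'(v)$ by deleting from $L(v)$ the colors of:
\begin{itemize}
\item the neighbor of $v$ in $A$, if there is one, and the out-neighbors of that neighbor;
\item the vertices of $A$ that are adjacent to a neighbor of $v$ in $B$.
\end{itemize}
However $G[B]$ is oriented, these vertices include all rivals of $v$ in $A$. No two vertices of $B$ are rivals through a vertex of $A$. No two vertices of $A$ are rivals through a vertex of $B$, because $\delta\le1$. So it suffices to find an orientation of $G[B]$ with out-degrees at most $\frac k{40}+2$ that has an in-coloring from the lists $L'$. By (\ref{key}),
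\begin{equation}\label{lists}
|L'(v)|\ge k-s(v)-\Big(\frac k{40}+4\Big)\delta(v)>h(v).
\end{equation}

\medskip\noindent\textbf{Step 4: coloring $P\cap B$.}
Color $P\cap B$ from the lists $L'$ so as to minimize the total weight of the monochromatic edges of $M[P\cap B]$. No vertex $v$ can be recolored to decrease this total. So the monochromatic edges at $v$ have total weight at most $\mu(v)/|L'(v)|$, which is less than $1$ by (\ref{lists}). Thus no hard edge is monochromatic, and each vertex lies on fewer than $k/40$ monochromatic soft edges.

Let $Z$ be the set of vertices of $Q\cap B$ that have two out-neighbors in $D_0$, both in $P\cap B$ and of the same color. Each vertex of $P\cap B$ has fewer than $k/40$ in-neighbors in $Z$. Form $D_1$ from $D_0[B]$ by reversing both arcs leaving each vertex of $Z$. The out-degrees in $D_1$ are at most $\frac k{40}+2$, and the vertices of $Z$ have out-degree $0$.

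Let $u,v\in P\cap B$ be rivals in $D_1$. If they are adjacent, then a hard edge joins them. Otherwise we may assume that they have a common neighbor $x$ with $x\to u$ in $D_1$. Then $x\notin Z$, and $x\to u$ also in $D_0$. If $x\in P$, or if $v\to x$ in $D_0$, then again a hard edge joins $u$ and $v$. If neither holds, then $x\in Q\setminus Z$ and its out-neighbors in $D_0$ are $u$ and $v$. In every case $u$ and $v$ have distinct colors.

\medskip\noindent\textbf{Step 5: coloring $Q\cap B$.}
Suppose that two vertices are rivals in $D_1$ but not in $D_0$. Then they are rivals through some $u\in P\cap B$, by way of a reversed arc from $u$ to one of them, which lies in $Z$. In $D_0$ neither of the two is an out-neighbor of $u$, so both are in-neighbors of $u$.

We color greedily, first $Z$ and then $(Q\cap B)\setminus Z$. Consider the turn of a vertex $x$. It has at most two out-neighbors in $D_0$. So its colored rivals in $D_1$ consist of:
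\begin{itemize}
\item at most $r(x)$ vertices that are also its rivals in $D_0$;
\item at most $2\cdot\frac k{40}$ further vertices of $Z$;
\item at most $2\cdot\frac k5$ further vertices of $P$, and these only if $x\in Z$.
\end{itemize}
Since $x\in Q$, we have $s(x)+r(x)\le d(x)+r(x)\le k/2$. Together with the colors deleted in Step~3, the number of colors unavailable at $x$ is at most
$$\frac k2+\Big(\frac k{40}+4\Big)+\frac k{20}+\frac{2k}5=\frac{39k}{40}+4<k.$$
So $x$ can be colored, and we obtain an in-coloring of $D_1$ from the lists $L'$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} $(iv)$}\\
Apply Lemma~\ref{large} and Observation~\ref{incol}.\hfill$\Box$

\section{Conclusion}\label{secConc}

We now show that Theorem~\ref{main}~$(iv)$ cannot be improved by more than a constant number of colors. We subdivide a standard example from defective coloring (see \cite{Survey}).

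\medskip\noindent\textbf{Proof of Theorem \ref{sharp}}\\
Let $H_0=K_1$. Form $H_i$ from $k$ disjoint copies of $H_{i-1}$ by adding a vertex adjacent to all others. In any coloring of $H_i$ with at most $i$ colors, proper or not, some vertex has $k$ neighbors of its own color. This follows by induction: either the added vertex has this property, or its color is missing from one of the copies.

Let $G$ be obtained from $H_k$ by subdividing each edge once, and consider a proper $k$-coloring of $G$. Some vertex $u$ of $H_k$ has $k$ neighbors in $H_k$ of its own color. Only $k-1$ colors are available for the $k$ corresponding subdividing vertices, so two of them, $x$ and $x'$, have the same color. If $z$ is the neighbor of $x$ other than $u$, then the path $zxux'$ is bicolored. Hence $\chi_s(G)>k$.

Order $H_k$ so that each added vertex precedes the copies to which it is joined. Then each vertex has at most $k$ earlier neighbors, so a subgraph of $H_k$ with $p\ge1$ vertices has fewer than $kp$ edges. Consider a subgraph of $G$ that has an edge. Suppose that it contains $p$ vertices of $H_k$, $s$ subdividing vertices of degree $2$ in the subgraph, and $s'$ other subdividing vertices. Then $s<kp$, so its number of edges is at most
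$$2s+s'<\frac{2k}{k+1}(p+s+s').$$
Thus $\Mad(G)<\frac{4k}{k+1}$. With Theorem~\ref{main}~$(iv)$, this gives
$$4-\frac4{k-900}\le f(k)<4-\frac4{k+1}$$
for all $k>900$, and the asymptotic formula follows.\hfill$\Box$

\medskip
Equivalently, for $0<\varepsilon\le2$, the largest value of $\chi_s(G)$ over graphs with $\Mad(G)<4-\varepsilon$ lies between $\lfloor4/\varepsilon\rfloor$ and $\lceil4/\varepsilon\rceil+900$. The same holds for $\chs(G)$. For fewer colors, we have shown that
$$f(6)\ge\frac{14}5,\qquad f(7)\ge3,\qquad \frac{4k}{k+2}\le f(k)<\frac{4k}{k+1}\quad(k\ge8).$$

We have not determined $f(k)$ exactly for any $k\ge4$. Our methods also give nothing new for four or five colors, where the best lower bounds remain those of Theorem~\ref{known}. In particular, the gap $\frac52\le f(4)\le\frac{18}7$ left by \cite{Brandt,Bu} is still open.

\begin{problem}
Is every graph with $\Mad(G)<3$ star $6$-colorable?
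\end{problem}

\begin{problem}
Is $f(k)\ge4-\frac4k$ for all sufficiently large $k$?
\end{problem}

\end{document}
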